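# Coarse boundedness for surfaces with a unique maximal end: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiménez Rolland and Morales classified the locally and globally coarsely bounded (CB) mapping class groups of surfaces with a unique maximal end. We give a short proof of the full classification that uses no curve graphs, no pseudo-Anosov maps and no structure theory of end spaces. They also state that, for these surfaces, locally CB implies CB generated. We show that this is false in every finite positive genus, and we prove the sharp replacement.

## 1. Introduction

Let $\Sigma$ be a connected orientable surface of infinite type without boundary. Let $E$ be its space of ends and $G=\mathrm{Map}(\Sigma)$. Homeomorphisms of surfaces preserve orientation, and homeomorphisms between sets of ends respect the nonplanar ends. For $X\subset\Sigma$, let $V_X\le G$ consist of the classes with a representative that is the identity on $X$. The groups $V_K$, for compact subsurfaces $K$, are open and form a neighborhood basis of the identity.

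We use Rosendal's criterion [Ro, Ch. 2]:

> A subset of $G$ is CB if and only if, for every open subgroup $V$, it lies in $(FV)^k$ for some finite $F\subset G$ and some $k$.

The group $G$ is *locally CB* if the identity has a CB neighborhood, and *CB generated* if a CB set generates it.

**Previous results.** Mann and Rafi [MR] classified the locally CB mapping class groups. Under a tameness hypothesis they also classified the CB and the CB generated ones. For surfaces with a unique maximal end, and without tameness, Jiménez Rolland and Morales [JM] state two main results:

* a classification of the locally CB and the CB groups (their Theorems 1.1–1.3);
* that locally CB implies CB generated (their Theorem 1.5).

See [HKR] for an exposition of the area. The proof of the classification in [JM] imports the theory of self-similar end spaces [MR, Proposition 3.1, Lemmas 4.10 and 4.12]. It also imports the results on nondisplaceable subsurfaces [MR, Theorem 1.9, Lemma 5.2], which rest on subsurface projections and the action of pseudo-Anosov maps on curve graphs. I know of no simpler proof in the literature.

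**Results.** Suppose $\Sigma$ has a unique maximal end $x$. A *piece* is a connected subsurface, closed in $\Sigma$, that is bounded by one circle and does not have $x$ as an end. Complements of pieces form a neighborhood basis of $x$. Call $X\subset \Sigma$ *small* if it can be moved off any given piece by a homeomorphism of $\Sigma$. Equivalently, $X$ can be moved into any neighborhood of $x$.

**Theorem A.** *The following are equivalent.*

(a) *$G$ is locally CB.*

(b) *Either $x$ has a small neighborhood, or every piece is small.*

(c) *There is a connected finite-type subsurface $K$ such that:*

1. *$\Sigma\setminus K=\Sigma_0\sqcup\dots\sqcup\Sigma_n$, where $x$ is an end of $\Sigma_0$, and each $\overline{\Sigma_i}$ has infinite type, one boundary component, and genus $0$ or $\infty$;*
2. *for each subsurface $U\subset\Sigma_0$ that is a neighborhood of $x$, some homeomorphism $f$ satisfies $f(\Sigma_0)\subset U$ or $f(\Sigma\setminus U)\subset U$.*

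*If these hold, then $V_K$ is CB for every $K$ as in* (c). *Every clopen neighborhood of $x$ in $E$ is then homeomorphic to $E$, so $E$ is self-similar. Finally, $G$ is then CB if and only if the genus is $0$ or $\infty$.*

This contains Theorems 1.1–1.3 of [JM] at full strength. It also gives their Theorem 1.5 in genus $0$ or $\infty$. The remaining case of that theorem cannot be proved, because it is false.

**Theorem B.** *For each $0<g<\infty$ there is a surface of genus $g$ with a unique maximal end whose mapping class group is locally CB but not CB generated.*

To state the correct result, let $\Gamma$ be the abelian group with a generator $[B]$ for each clopen $B\subset E$ missing $x$, and with relations
$$[B]=[B']\ \text{ if }B\cong B',\qquad [B\sqcup B']=[B]+[B'].$$

**Theorem C.** *Suppose $\Sigma$ has a unique maximal end and $G$ is locally CB. Then $G$ is CB generated if and only if the genus is $0$ or $\infty$, or $\Gamma$ is finitely generated.*

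The proof of Theorem A and the statements of Theorems B and C are new. The idea for Theorem A is that a single Dehn twist forces a separating curve to be small, and then one of its two sides is small. The proof (§§2–3) uses only Rosendal's criterion, the classification of surfaces [Ri], and elementary facts about curves and geodesics. Theorem B also uses a theorem of Ketonen, and Theorem C uses textbook facts about compact surfaces. No result of [JM] or [MR] enters the proofs of the three theorems.

## 2. Four lemmas

In the Mann–Rafi preorder, $y\preceq z$ means exactly that $z\in\overline{Gy}$. So the maximal ends are the points of the minimal nonempty closed invariant subsets of $E$. By compactness, every orbit closure contains such a subset. Thus $x$ is the unique maximal end if and only if

$$x\text{ is fixed by }G\text{ and lies in the closure of every orbit.}\tag{1}$$

In particular, homeomorphisms send pieces to pieces. The end $x$ is not a puncture, since otherwise $E=\{x\}$ and $\Sigma$ has finite type. If the genus is infinite, then $x$ is nonplanar.

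Any finite union of pieces and compact sets lies in the interior of a piece. Subsets of small sets are small, and so are their images under homeomorphisms of $\Sigma$.

**Lemma 1.** *A homeomorphism $\varphi:A\to A'$ between disjoint pieces extends to $\Sigma$. If a piece $C$ misses $A\cup A'$, the extension can be chosen to be the identity on $C$.*

*Proof.* Join $A$ to $A'$ by an arc missing $C$. A regular neighborhood of the union consists of $A$, $A'$ and a pair of pants. Use $\varphi$ on $A$, use $\varphi^{-1}$ on $A'$, use the identity outside the neighborhood, and extend over the pair of pants. ∎

The next lemma streamlines arguments from [MR, Proposition 3.1] and [JM, §6].

**Lemma 2.** *If $A$ and $C$ are disjoint pieces and $A$ is small, then $G=V_CV_AV_C$. Hence, if every piece is small, $G$ is CB.*

*Proof.* Given $f$, choose $t$ moving $A$ off $A\cup C\cup f^{-1}(A\cup C)$. Both $t(A)$ and $ft(A)$ miss $A\cup C$. Lemma 1 gives $v,w\in V_C$ that agree on $A$ with $t$ and $ft$ respectively. Then $w^{-1}fv\in V_A$.

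Now suppose every piece is small. Any open subgroup contains $V_C$ for some piece $C$. Taking $A=s(C)$ disjoint from $C$ gives $G=V_C\,sV_Cs^{-1}\,V_C$, so $G$ is CB. ∎

**Lemma 3.** *Suppose $x$ has a small neighborhood. Then every planar piece is small. If the genus is infinite, every piece is small.*

*Proof.* By (1), every end has a small neighborhood. The end set of a piece $A$ is compact, so $A$ is a compact surface with finitely many disjoint small pieces attached. Cut off the handles of the compact part. Then $A$ is a sphere with holes with pieces $A_1,\dots,A_m$ attached, each either small or a one-holed torus.

If $A$ is planar, no tori occur. If the genus of $\Sigma$ is infinite, the tori are small by Lemma 1, because $x$ is nonplanar. So in both cases every $A_i$ is small.

Given a piece $C\supset A$, choose one at a time disjoint copies of $A_1,\dots,A_m$ outside $C$. Joining them by bands outside $C$ gives a piece homeomorphic to $A$. Lemma 1 moves $A$ onto it. ∎

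The last lemma is an annular version of the length function argument in [MR, §2], with twisting measured in the spirit of [MM]. Curves that cannot be moved off every compact set are also the main tool of [BQR], where they are called non-peripheral.

**Lemma 4.** *If the Dehn twist $T_\gamma$ about an essential simple closed curve generates a CB subset of $G$, then $\gamma$ is small.*

*Proof.* It suffices to move $\gamma$ off every compact set. Indeed, since $\gamma$ is connected, some sequence of images $h_n(\gamma)$ then converges to an end $y$. By (1), some $f$ sends $y$ into a given neighborhood of $x$. That neighborhood contains $fh_n(\gamma)$ for large $n$.

Suppose instead that some compact set meets every image of $\gamma$. Let $\mu$ be a finite set of essential simple closed curves filling a finite-type subsurface that contains this set. Then $f(\mu)$ crosses $\gamma$ essentially for every $f\in G$.

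Fix a complete hyperbolic metric, make all curves geodesic, and take a collar $[-\varepsilon,\varepsilon]\times\mathbb R/\mathbb Z$ of $\gamma$ in Fermi coordinates. A geodesic arc crossing the collar is the graph of a function $\theta:[-\varepsilon,\varepsilon]\to\mathbb R$, read modulo $\mathbb Z$. Call $|\theta(\varepsilon)-\theta(-\varepsilon)|$ its *winding*. Let $w(f)$ be the largest winding of a crossing arc of $f(\mu)$.

By the intermediate value theorem, two arcs whose windings differ by $d$ meet at least $d-1$ times. Geodesics realize the total geometric intersection number $i$, and $i(f\mu,fh\mu)=i(\mu,h\mu)$. Hence
$$w(fh)\le w(f)+i(\mu,h\mu)+1 .$$
Also $w(fv)=w(f)$ for $v$ in the open subgroup $V$ fixing each curve of $\mu$. So $w$ is bounded on every set $(FV)^k$ with $F$ finite, and thus on every CB set.

However, $w(T_\gamma^n)\to\infty$. To see this, take $c\in\mu$ crossing $\gamma$. A lift of $c$ to $\mathbb H^2$ crosses three consecutive lifts $\gamma_-,\gamma_0,\gamma_+$ of $\gamma$. For a suitable generator $\tau$ of the stabilizer of $\gamma_0$, some lift of $T_\gamma^n(c)$ crosses $\gamma_-$ and $\tau^n\gamma_+$. The lines $\tau^n\gamma_+$ converge to an endpoint of $\gamma_0$. So these lifts cross $\gamma_0$ at angles tending to $0$, and their windings tend to infinity. This contradicts the hypothesis. ∎

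## 3. Proof of Theorem A

**(a)⇒(b).** Let $V_K$ be CB, with $K$ compact. For every sufficiently large piece $A$, the curve $\partial A$ is essential and misses $K$. Its twist lies in $V_K$, so $\partial A$ is small by Lemma 4.

It follows that $A$ or $\Sigma\setminus A$ is small. Otherwise a single piece would meet every image of $A$ and every image of $\Sigma\setminus A$. Being connected, it would meet every image of $\partial A$.

So if $x$ has no small neighborhood, all large pieces are small, and hence all pieces are.

**(b)⇒(c).** There are arbitrarily large $K$ satisfying (c1). Start with a large compact connected subsurface whose complementary components each have one boundary circle. Enlarge it to absorb the handles of the finite-genus components, and then add the components of finite type.

If $x$ has a small neighborhood, choose $K$ so that $\Sigma_0$ lies in it. The first alternative of (c2) then always holds. If every piece is small, the second always holds, because $\Sigma\setminus U$ lies in a piece.

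**(c)⇒(a), with $V_K$ CB.** Suppose $\Sigma_0$ is not small. Then the second alternative of (c2) holds for all $U$ inside some neighborhood of $x$. So every piece is small, and $G$ itself is CB by Lemma 2.

Suppose $\Sigma_0$ is small. Then every $\Sigma_i$ is small by Lemma 3. The group of classes supported on a small set can be conjugated into any open subgroup, so it is CB. The group $V_K$ is the product of $n+1$ such groups, so it is CB.

**Self-similarity.** A clopen $B\subset E$ missing $x$ is the end set of a piece of genus $0$ or $\infty$. This piece is small by (b) and Lemma 3. So there are disjoint clopen copies $B=B_0,B_1,B_2,\dots$ of $B$ converging to $x$. Sending each $B_i$ to $B_{i+1}$ and fixing all other ends gives $E\cong E\setminus B$.

**Global boundedness.** In genus $0$ or $\infty$, every piece is small by (b) and Lemma 3, so $G$ is CB by Lemma 2. In finite positive genus, a nonseparating curve cannot be moved into a planar neighborhood of $x$ bounded by one circle. So $G$ is not CB, by Lemma 4. ∎

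## 4. An obstruction to CB generation

From now on the genus $g$ is finite and positive. Then $S=\Sigma\cup E$ is a closed surface, and homeomorphisms of $\Sigma$ extend to $S$.

**Proposition 5.** *If $G$ is CB generated, then $\Gamma$ is finitely generated.*

*Proof.* Let $Z$ be the kernel of $H_1(\Sigma;\mathbb Z)\to H_1(S;\mathbb Z)$. A cycle representing $z\in Z$ bounds a 2-chain in $S$. The multiplicity of this chain at the ends is a locally constant function $n_z:E\to\mathbb Z$. It is determined by $z$ up to an additive constant, which we fix by requiring $n_z(x)=0$. Put
$$m(z)=\sum_{j\neq0}j\,[n_z^{-1}(j)]\in\Gamma .$$
By the relations of $\Gamma$, the map $m:Z\to\Gamma$ is a homomorphism. It is $G$-invariant, because $n_{fz}=n_z\circ f^{-1}$.

Choose curves $c_1,\dots,c_{2g}$ in $\Sigma$ that form a basis of $H_1(S)$. Then $H_1(\Sigma)=Z\oplus\langle c_1,\dots,c_{2g}\rangle$. Extend $m$ by $m(c_i)=0$.

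For $f\in G$, let $\Lambda_f\le\Gamma$ be the image of $m\circ f_*-m$. This map vanishes on $Z$, so $\Lambda_f$ is finitely generated. Moreover
$$\Lambda_{fh}\subset\Lambda_f+\Lambda_h,\qquad \Lambda_{f^{-1}}=\Lambda_f,$$
and $\Lambda_f=0$ for $f$ in the open subgroup $V$ fixing the homology classes $c_i$.

If $G$ is CB generated, Rosendal's criterion gives $G=\langle V,F\rangle$ with $F$ finite. So every $\Lambda_f$ lies in the finitely generated group $\Lambda=\sum_{h\in F}\Lambda_h$.

Now let $B\subset E$ be clopen and miss $x$. Take a nonseparating curve $c\subset\Sigma$ and a disk in $S\setminus c$ containing exactly the ends in $B$, all in its interior. Let $c'$ be a band sum of $c$ with the boundary of this disk. The curves $c$ and $c'$ cobound an annulus in $S$ that meets $E$ in $B$. Hence $m(c')-m(c)=\pm[B]$.

Both curves are nonseparating, so some compactly supported $f$ takes $c$ to $c'$ as oriented curves. Thus $[B]\in\Lambda_f\subset\Lambda$, and $\Gamma=\Lambda$. ∎

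We use the following theorem of Ketonen [Ke]; see also [Pi].

> Every countable commutative semigroup embeds in the semigroup of isomorphism types of countable Boolean algebras under direct product.

Apply it to $(\mathbb Q,+)$ and use Stone duality. We obtain pairwise nonhomeomorphic compact, metrizable, totally disconnected spaces $X_q$, for $q\in\mathbb Q$, with
$$X_p\sqcup X_q\cong X_{p+q}.$$

**Proof of Theorem B.** Let $E=\{x\}\cup Y_1\cup Y_2\cup\cdots$ be the one-point compactification of a disjoint union of copies $Y_i$ of $X_0$. Let $\Sigma$ be the surface of genus $g$ with end space $E$. Every homeomorphism of $E$ is induced by one of $\Sigma$ [Ri].

*The end $x$ is the unique maximal end.* We check (1). Permuting the $Y_i$ shows that $x$ lies in every orbit closure.

Suppose a homeomorphism moved $x$ into some $Y_i$. Every neighborhood of $x$ contains a clopen copy of $E$, so $X_0\cong W\sqcup E$ for some $W$. The regrouping
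$$X_1\sqcup(X_{-1}\sqcup X_1)\sqcup(X_{-1}\sqcup X_1)\sqcup\cdots=(X_1\sqcup X_{-1})\sqcup(X_1\sqcup X_{-1})\sqcup\cdots$$
shows, after one-point compactification, that $X_1\sqcup E\cong E$. Then
$$X_1\cong X_1\sqcup X_0\cong X_1\sqcup W\sqcup E\cong X_0,$$
a contradiction. So $x$ is fixed.

*$G$ is locally CB.* Every piece lies in a piece of genus $g$ whose end set is $Y_1\cup\dots\cup Y_n$ for some $n\geq 1$. This end set is homeomorphic to $X_0$. The complement of such a piece is planar, with end set homeomorphic to $E$. By the classification of surfaces, any two such pieces differ by a homeomorphism of $\Sigma$. So the complement of any one of them is a small neighborhood of $x$, and Theorem A applies.

*$G$ is not CB generated.* Consider the homomorphism $\mathbb Q\to\Gamma$ given by $q\mapsto[X_q]$. The clopen sets missing $x$ are, up to homeomorphism, exactly the clopen subsets of $X_0$. Their homeomorphism types form a monoid under $\sqcup$, whose Grothendieck group is $\Gamma$.

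So if $[X_q]=0$, then $X_q\sqcup B\cong B$ for some clopen $B\subset X_0$. Adding $X_0\setminus B$ to both sides gives $X_q\cong X_q\sqcup X_0\cong X_0$, so $q=0$. Thus the abelian group $\Gamma$ contains $\mathbb Q$ and is not finitely generated. Apply Proposition 5. ∎

**The step that fails in [JM].** The proof of their Theorem 1.5 uses their Lemma 6.1, which is quoted from [MR, Observation 6.9]. As stated in [JM], it says that for any finite-type $K$, the group $V_K$ and finitely many Dehn twists generate a group containing every class supported on a finite-type subsurface.

Take $K$ containing the curves $c_i$. The maps $f$ at the end of the proof of Proposition 5 are compactly supported. So that lemma fails in finite positive genus whenever $\Gamma$ is not finitely generated.

## 5. Proof of Theorem C

By Theorem A and Proposition 5, it remains to show that $G$ is CB generated when it is locally CB, $0<g<\infty$, and $\Gamma$ is finitely generated. We use three standard facts [FM, §§4.2, 4.4, 5.1].

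* **Finite generation.** The mapping class group of a compact surface is finitely generated.
* **Birman exact sequence.** Let $L$ be compact with $\chi(L)<0$, and let $B$ be a disk in its interior. The map $\mathrm{Map}(L\setminus\operatorname{int}B)\to\mathrm{Map}(L)$ is onto. Its kernel is generated by $T_{\partial B}$ and the pushes of $B$ along any set of simple loops generating $\pi_1(L)$. The push along $\ell$ is $T_cT_{c'}^{-1}$, where $c$ and $c'$ bound an annular neighborhood of $\ell\cup B$.
* **Lantern relation.** In a four-holed sphere, the product of the four boundary twists equals a product of three twists about interior curves, one for each way of pairing the boundary components.

**Setup.** A piece containing a handle is not small. So by Theorem A, $x$ has a small neighborhood. Choose disjoint closed disks $D\ni x$ and $A$ in $S$ whose interiors cover $E$, with $D\cap\Sigma$ small. We use the same letter for a subset of $S$ and its intersection with $\Sigma$. Put
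$$K=S\setminus\operatorname{int}(A\cup D),\qquad C=K\cup A,\qquad R=K\cup D.$$
By Lemma 3, $A$ is small. As in §3, $V_K$ is therefore CB.

Let $M$ be the set of homeomorphism types of clopen subsets of $E$ missing $x$. By §3, every type occurs in every neighborhood of $x$. So $M$ is a monoid under disjoint union, with Grothendieck group $\Gamma$.

Let $\alpha$ be the type of $E\cap A$. Since $D$ is small, every element of $M$ is a summand of $\alpha$. Hence
$$[\beta]=[\beta']\ \Longrightarrow\ \beta+\alpha=\beta'+\alpha. \tag{2}$$

Choose disjoint oriented arcs $a_1,\dots,a_{2g}$ in $K$, with endpoints on $\partial D$, such that $R$ deformation retracts to $D\cup a_1\cup\dots\cup a_{2g}$. A *$k$-curve* is a simple closed curve $a_k\cup b$, where $b$ is an arc across $D$ that misses $E$ and has $x$ on its right. Its *label* is the type of the set of ends in $D$ to the left of $b$. Every element of $M$ occurs as a label.

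Two $k$-curves with the same label differ by an element of $V_C\subset V_K$. Indeed, the left sides of their arcs have homeomorphic end sets by assumption, and the right sides do by Theorem A. Apply the classification of surfaces to each side.

Let $[\beta_1],\dots,[\beta_r]$ generate $\Gamma$. Let $H$ be generated by $V_K$ and the following finitely many elements:

* an element $s$ with $s(A)\cap C=\emptyset$;
* generators of $\mathrm{Map}(K)$;
* for each $k$, one twist about a $k$-curve with each of the labels $0,\alpha,\beta_1,\dots,\beta_r$.

This generating set is CB. We show that $H=G$.

**Step 1: $H$ contains the twist about every $k$-curve.** Whether such a twist lies in $H$ depends only on $k$ and the label. Let $M_k$ be the set of labels for which it does.

Take disjoint disks in $D\setminus\{x\}$ with end sets of types $\beta$ and $\beta'$. Their boundaries, together with $k$-curves labeled $0$ and $\beta+\beta'$ (pushed apart along $a_k$), bound a four-holed sphere. The interior curves of the lantern relation are $k$-curves labeled $\beta$ and $\beta'$, and a curve in $D$.

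Twists about curves in $D$ lie in $H$, and $0\in M_k$. So if two of $\beta,\beta',\beta+\beta'$ lie in $M_k$, the third does too.

For any $\beta\in M$, write $[\beta]=[\sigma]-[\sigma']$, where $\sigma$ and $\sigma'$ are sums of the $\beta_i$. By (2), $\beta+(\sigma'+\alpha)=\sigma+\alpha$. Hence $\beta\in M_k$.

**Step 2: compact subsurfaces.** Let $B_0\ni x,B_1,\dots,B_m$ be disjoint closed disks in $\operatorname{int}D$ whose interiors cover $E\cap D$. Put $L_j=R\setminus\operatorname{int}(B_0\cup\dots\cup B_j)$. We claim that every class supported on $L_m$ lies in $H$.

The surface $L_0$ is $K$ with a collar attached. For $j\ge1$, the group $\pi_1(L_{j-1})$, based in $B_j$, is generated by simple loops in $D$ and one simple loop $a_k\cup b$ for each $k$. Choose these loops to miss all $B_i$ with $i\ne j$, and to have $B_0$ on the right of each arc $b$. The corresponding pushes are products of twists about $k$-curves and curves in $D$, all lying in $L_m$.

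By the Birman sequence and induction on $j$, such twists together with $\mathrm{Map}(K)$ generate $\mathrm{Map}(L_j)$. Taking $j=m$ and using Step 1 proves the claim.

**Step 3: $V_A\subset H$.** Let $f$ be the identity on $A$. The disks $D$ and $f(D)$ lie in $R$ and contain the same ends. Choose the disks $B_i$ of Step 2 in the interior of both.

Both $D\cap L_m$ and $f(D)\cap L_m$ are spheres with $m+2$ holes. So there is a homeomorphism $h$ that agrees with $f$ on $C$ and is the identity on each $B_i$. It is supported on $L_m$, so $h\in H$. Since $h^{-1}f\in V_C\subset H$, we get $f\in H$.

Finally, Lemma 2 applied to $s(A)$ and $C$ gives $G=V_C\,sV_As^{-1}\,V_C\subset H$. ∎

**Remark 1.** In the setup above, $\alpha\neq0$ and $\alpha+\alpha$ is a summand of $\alpha$, whether or not $\Gamma$ is finitely generated. A nonempty compact space containing two disjoint clopen copies of itself is uncountable. This recovers [JM, Corollary 1.4].

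**Remark 2.** The non-tame example of [JM, Theorem 1.6] was deduced from their Theorem 1.5. It remains CB generated, because its group $\Gamma$ vanishes.

To see this, let $\mathcal T(Y_0,Y_1,\dots)$ be the boundary of the rooted binary tree together with a copy of $Y_j$ at each vertex of depth $j$. The example is built from the spaces
$$P_n=\mathcal T(\omega^{n-1}+1,\ \omega^{n-1}+1,\dots),\qquad W_n=\mathcal T(P_n,P_{n+1},\dots).$$
Each clopen set missing $x$ is a finite disjoint union of such spaces, points, and ordinals $\omega^j+1$.

Points and ordinals have class $0$, since a larger ordinal absorbs them. Shifting along a ray removes the copy at the root of $P_n$, so $P_n\cong P_n\sqcup P_n$. Splitting each $P_j$ in two and passing the halves to the children of its vertex gives $W_n\cong W_n\sqcup W_n$. So all classes vanish.
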